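\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Pa{\mathbb P}
\def\Fcal{\mathcal F}
\def\Mcal{\mathcal M}
\def\Tcal{\mathcal T}
\def\lbr{[\hspace{-0.05cm}[}
\def\rbr{]\hspace{-0.05cm}]}
\newcommand{\cadlag}{c\`{a}dl\`{a}g}
\newcommand{\bra}[1]{\left[#1\right]}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\expec}{\mathbb{E}}

\begin{document}

\title[Times of maximum without stochastic calculus]{Times of maximum of max-continuous local martingales, without stochastic calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
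\keywords{Time of maximum; end of a predictable set; Az\'ema supermartingale; dual predictable projection}

\begin{abstract}
Acciaio and Penner \cite{AP} proved that the non-negative local martingales which start at one, tend to zero and have a continuous running supremum correspond bijectively, through their time of maximum, to the ends of predictable sets that avoid predictable stopping times. We give a short proof of this theorem, in which both implications and the uniqueness come from one identity between expectations. The proof needs no stochastic integration, no reflection lemma, no multiplicative decomposition theorem and no earlier result on honest times.
\end{abstract}

\maketitle

\section{Statement of the main result}

\subsection{Set-up and notations}
Throughout, $(\Fcal_t)_{t\in\R_+}$ is a filtration on a complete probability space $(\Omega,\Fcal,\Pa)$, and the usual conditions are in force. Local martingales are taken \cadlag. Relations between random variables hold almost surely, and relations between processes hold up to indistinguishability. For a process $X$ we put $X^*_t:=\sup_{s\leq t}X_s$, and $X_\infty$ stands for its limit at infinity. We agree that $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

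A \emph{random time} is a random variable $\rho$ with values in $[0,\infty]$. It is the \emph{end of a predictable set} if $\rho(\omega)=\sup\{t:(t,\omega)\in\Gamma\}$ for some predictable $\Gamma\subseteq[0,\infty]\times\Omega$. It \emph{avoids all predictable stopping times} if $\Pa\bra{\rho=\tau}=0$ for each such time $\tau$. The constants $0$ and $\infty$ are admitted as $\tau$, so this property forces $0<\rho<\infty$.

Two processes are attached to a random time with $0<\rho<\infty$. Its \emph{Az\'ema supermartingale} $Z^\rho$ is the \cadlag, $[0,1]$-valued supermartingale such that
\begin{equation}\label{eq.Z}
Z^\rho_\tau=\Pa\bra{\rho>\tau\,|\,\Fcal_\tau}\quad\text{on }\{\tau<\infty\},\quad\text{for every stopping time }\tau.
\end{equation}
Its \emph{compensator} $a$ is the dual predictable projection of $\indic_{\lbr\rho,\infty\lbr}$, that is, the predictable, right-continuous, non-decreasing process with $a_0=0$ such that
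\begin{equation}\label{eq.a}
\expec\bra{X_\rho}=\expec\bra{\int_0^\infty X_t\,da_t}\quad\text{for every predictable }X\geq0.
\end{equation}
Every integral in this note is a pathwise Stieltjes integral. The textbook facts that we use, including the existence of $Z^\rho$ and $a$, are listed in Appendix~\ref{app}.

\begin{definition}
The class $\Mcal_0$ consists of the local martingales $L\geq0$ with $L_0=1$, $L_\infty=0$ and $L^*$ continuous. The \emph{last time of maximum} of $L\in\Mcal_0$ is
\[
\rho_L:=\sup\{t>0: L_{t-}=L^*_{t-}\}.
\]
\end{definition}

\subsection{State of the art and main theorem}
The link between times of maximum and honest times (which, when finite, are the ends of optional sets) is due to Nikeghbali and Yor \cite{NY}. Assuming that all martingales are continuous, they showed that an honest time avoiding all stopping times satisfies $Z^\rho=L/L^*$ for some $L\in\Mcal_0$, and that $L^*=e^a$. Kardaras \cite{K} removed the assumption on the filtration, and matched these times with the elements of $\Mcal_0$ that have no jump on $\{L_-=L^*_-\}$. The whole of $\Mcal_0$ was then covered by Acciaio and Penner. The following is \cite[Theorem~1.6]{AP}, with the explicit formula for $L$ added.

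\begin{theorem}\label{thm.main}
Let $\rho$ be a random time. These two conditions are equivalent:
\begin{enumerate}
\item[(I)] $\rho=\rho_L$ for some $L\in\Mcal_0$;
\item[(II)] $\rho$ avoids all predictable stopping times and is the end of a predictable set.
\end{enumerate}
When they hold, the process $L$ in {\rm(I)} is unique, and
\[
L=e^aZ^\rho,\qquad Z^\rho=L/L^*,\qquad L_{\rho-}=L^*_\infty.
\]
\end{theorem}

The proof in \cite{AP} starts from a general multiplicative decomposition $Z^\rho=LD$. It shows by a time change that $D_\rho$ is uniformly distributed, invokes Az\'ema's theorem $Z^\rho_{\rho-}=1$ from \cite{Az}, and compares the laws of $L_{\rho-}$ and $L^*_\infty$. Two further arguments give the avoidance property and the uniqueness. Song \cite[Section~5.4]{S} obtains the representation $Z^\rho=L/L^*$ in another way, through a stochastic differential equation and Skorokhod's reflection lemma. Li \cite[Section~2]{Li} represents all finite honest times by optional supermartingales, using the calculus of l\`adl\`ag processes.

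The shortest proof of Theorem~\ref{thm.main} that we can assemble from \cite{NY,S,Li} has five steps.
\begin{enumerate}
\item Quote from the theory of honest times that $da$ is carried by $\{Z^\rho_-=1\}$ and that $\rho$ is the end of this set.
\item Deduce, by stochastic integration by parts, that $e^aZ^\rho$ is a local martingale.
\item Identify its running supremum from the support of $da$, by Skorokhod's lemma or a pathwise substitute.
\item For the converse, derive $Z^{\rho_L}=L/L^*$ from Doob's maximal identity.
\item Check that $dL^*$ is carried by $\{L=L^*\}$, and apply It\^o's formula to $L/L^*$ to find $a=\log L^*$.
\end{enumerate}
Of these we keep only (4). Our starting point is that any process $S$ which is constant from time $\rho$ on satisfies
\begin{equation}\label{eq.path}
S_t\indic_{\{t<\rho\}}=S_t-S_\rho\indic_{\{\rho\leq t\}}.
\end{equation}
Take expectations at a stopping time. By \eqref{eq.Z} the left side turns into $SZ^\rho$, and by \eqref{eq.a} the right side turns into $S-\int S\,da$. With $S=e^a$ this replaces (2), and with $S=L^*$ it replaces (5). No finer knowledge of the supports of $da$ and $dL^*$ is required. So (1) shrinks to the few lines of Lemma~\ref{lem.a}(b), and (3) to the observation that $S$ can cross a level only before $\rho$.

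\begin{remark}
The theorem and the formula for $L$ are known; what we contribute is the route through Proposition~\ref{prop.key}. Its central computation is a stopped version of the formula $\expec[f(a_\rho)]=\expec[\int_0^\infty f(a_t)\,da_t]$, which is the classical way to obtain Az\'ema's exponential law for $a_\rho$; see \cite{Az} and the survey \cite{N}. Lemmas~\ref{lem.a} and~\ref{lem.max} are known as well. We prove them in full, so that the whole argument is on display.
\end{remark}

\begin{example}
If $\rho$ is a finite, totally inaccessible stopping time, then $Z^\rho=\indic_{\lbr0,\rho\lbr}$, and $L=e^a\indic_{\lbr0,\rho\lbr}$ is the familiar single-jump local martingale of \cite[Example~1.8]{AP}; see also \cite[Remark~1.4]{K}. For a general $\rho$ satisfying (II), the process $e^a\indic_{\lbr0,\rho\lbr}$ need not be adapted, and $L$ is its optional projection. Expectations at stopping times are unchanged by this projection, which is why the general case is hardly more difficult than the example.
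\end{example}

\section{Proof of Theorem~\ref{thm.main}}
Sections~\ref{sect.a}--\ref{sect.max} contain one auxiliary result each. The three are independent of one another, and are put together in Section~\ref{sect.proof}.

\subsection{The dual predictable projection}\label{sect.a}
Condition (II) enters only through two classical properties of the compensator; compare \cite[Lemma~2.1]{AP} and \cite[Proposition~3]{JY}.

\begin{lemma}\label{lem.a}
Let $\rho$ be a random time with $0<\rho<\infty$, and let $a$ be its compensator.
\begin{itemize}
\item[(a)] The process $a$ is continuous exactly when $\rho$ avoids all predictable stopping times.
\item[(b)] If $\rho$ is the end of a predictable set, then $a_\rho=a_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a predictable stopping time $\tau$, formula \eqref{eq.a} with $X=\indic_{\lbr\tau\rbr}$ reads $\Pa\bra{\rho=\tau}=\expec[\Delta a_\tau\indic_{\{\tau<\infty\}}]$. The claim follows, because countably many such times exhaust the jumps of $a$.

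(b) Let $\rho$ be the end of the predictable set $\Gamma$. For a rational $q\geq0$, consider the stopping time $\tau:=\inf\{t>q:(t,\omega)\in\Gamma\}$ and the predictable set $B:=\,\rbr q,\tau\rbr\setminus\Gamma$. The graph of $\rho$ does not meet $B$: if $\rho>q$ and $(\rho,\omega)\notin\Gamma$, then $\Gamma$ has a point strictly between $q$ and $\rho$, so that $\tau<\rho$. Hence $\int_0^\infty\indic_B\,da=0$ by \eqref{eq.a}. On $\{\rho\leq q\}$ the section of $B$ is all of $(q,\infty)$, so $a_q=a_\infty$ there. Now let $q\downarrow\rho$ along the rationals.
\end{proof}

\subsection{Multiplying the Az\'ema supermartingale by an increasing process}\label{sect.key}
The next result serves for both implications and for the uniqueness.

\begin{proposition}\label{prop.key}
Let $\rho$ be a random time with $0<\rho<\infty$, and let $a$ be its compensator. Let $S$ be a real-valued, adapted, continuous, non-decreasing process with $S_0=1$ and $S_\rho=S_\infty$. Then $L:=SZ^\rho$ has the following properties:
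\begin{itemize}
\item[(a)] $L_0=1$, $L_\infty=0$ and $L^*=S$;
\item[(b)] $L$ is a local martingale if and only if $S=e^a$.
\end{itemize}
\end{proposition}

\begin{proof}
For $x\geq1$ put $\tau_x:=\inf\{t:S_t>x\}$.

(a) We have $Z^\rho_0=1$, and $Z^\rho_\infty=0$ since $\expec[Z^\rho_t]=\Pa\bra{\rho>t}\to0$. As $S_\infty=S_\rho<\infty$, this gives $L_0=1$ and $L_\infty=0$. Moreover $1\leq L^*\leq S$, because $Z^\rho\leq1$. On the event $\{\tau_x<\infty\}\in\Fcal_{\tau_x}$ we have $S_{\tau_x}=x<S_\infty=S_\rho$, and therefore $\tau_x<\rho$. By \eqref{eq.Z}, $Z^\rho_{\tau_x}=1$ on this event, that is, $L_{\tau_x}=x$. Thus, outside one null set, $S_t>x$ implies $L^*_t\geq x$ for all $t$ and all rational $x\geq1$. This proves $L^*=S$.

(b) Let $\Tcal$ be the family of stopping times $\tau$ such that $\tau\leq n\wedge\tau_n$ for some integer $n\geq1$. The times $n\wedge\tau_n$ increase to infinity, and $0\leq L\leq S\leq n$ on $\lbr0,\tau_n\rbr$. Consequently $L$ is a local martingale if and only if $\expec\bra{L_\tau}=1$ for all $\tau\in\Tcal$. For such $\tau$ we use \eqref{eq.Z}, then \eqref{eq.path}, then \eqref{eq.a} with $X=S\indic_{\lbr0,\tau\rbr}$, and get
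\begin{equation}\label{eq.key}
\expec\bra{L_\tau}
=\expec\bra{S_\tau\indic_{\{\tau<\rho\}}}
=\expec\bra{S_\tau-S_\rho\indic_{\{\rho\leq\tau\}}}
=\expec\bra{S_\tau-\int_0^\tau S_t\,da_t}.
\end{equation}
If $S=e^a$, then $a$ is continuous and $S-\int_0^\cdot S\,da=1$, so $L$ is a local martingale. Conversely, let $L$ be a local martingale. By \eqref{eq.key}, the predictable non-decreasing processes $S-1$ and $\int_0^\cdot S\,da$ have the same finite expectation at each $\tau\in\Tcal$. By the uniqueness of dual predictable projections (Appendix~\ref{app.dp}) they agree up to each time $n\wedge\tau_n$, hence everywhere. Thus $da=dS/S$, that is, $a=\log S$.
\end{proof}

\subsection{Doob's maximal identity}\label{sect.max}
For random times $\sigma$ and $\rho$,
\begin{equation}\label{eq.order}
\sigma\leq\rho\ \text{ and }\ \Pa\bra{\rho>t}\leq\Pa\bra{\sigma>t}\text{ for all }t\in\R_+
\quad\Longrightarrow\quad\sigma=\rho,
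\end{equation}
since the hypotheses make $\{\sigma\leq t<\rho\}$ a null set for every rational $t$. The following lemma combines the optional stopping argument of \cite[Lemma~2.1 and Proposition~2.2]{NY} with the comparison of strict and weak level crossings used in \cite[Section~3]{K}.

\begin{lemma}\label{lem.max}
Let $L\in\Mcal_0$. Then $0<\rho_L<\infty$, and
\[
\rho_L=\min\{t:L^*_t=L^*_\infty\},\qquad L_{\rho_L-}=L^*_\infty,\qquad Z^{\rho_L}=L/L^*.
\]
\end{lemma}

\begin{proof}
Since $L_\infty=0$, the continuous process $L^*$ is eventually constant, so $\sigma:=\min\{t:L^*_t=L^*_\infty\}$ is well defined and finite. We establish the stated properties for $\sigma$, and then show that $\sigma=\rho_L$.

Fix $t\in\R_+$. Consider the non-negative local martingale $N_s:=L_s/L^*_t$, $s\geq t$, and the stopping time $\tau:=\inf\{s\geq t:N_s>1\}$, which is finite exactly on $\{\sigma>t\}$. By continuity of $L^*$, we have $N_\tau=1$ on this event. As $N_\infty=0$, the stopped process $N^\tau$ takes values in $[0,1]$ and converges to $\indic_{\{\sigma>t\}}$. Therefore
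\begin{equation}\label{eq.doob}
\Pa\bra{\sigma>t\,|\,\Fcal_t}=N_t=L_t/L^*_t.
\end{equation}
Taking $t=0$ shows that $\sigma>0$, and right-continuity gives $Z^\sigma=L/L^*$.

For $s<\sigma$ we have $L^*_s<L^*_\infty=L^*_{\sigma-}$, whence $\sup_{s<u<\sigma}L_u=L^*_\infty$. Letting $s\uparrow\sigma$ yields $L_{\sigma-}=L^*_\infty=L^*_{\sigma-}$, and in particular $\sigma\leq\rho_L$. On the other hand, if $\rho_L>t$, then $L_{u-}=L^*_{u-}\geq L^*_t$ for some $u>t$. So the maximal inequality and \eqref{eq.doob} give
\[
\Pa\bra{\rho_L>t}\leq\Pa\Big[\sup_{s\geq t}N_s\geq1\Big]\leq\expec\bra{N_t}=\Pa\bra{\sigma>t}.
\]
By \eqref{eq.order}, $\sigma=\rho_L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sect.proof}

(I) $\Rightarrow$ (II): Let $\rho=\rho_L$ with $L\in\Mcal_0$. The set $\{L_-=L^*_-\}$, whose end is $\rho$, is predictable. By Lemma~\ref{lem.max},
\[
0<\rho<\infty,\qquad L_{\rho-}=L^*_\rho=L^*_\infty,\qquad L=L^*Z^\rho.
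\]
Proposition~\ref{prop.key}(b) therefore applies with $S=L^*$, and gives $L^*=e^a$. So $a$ is continuous, and $\rho$ avoids all predictable stopping times by Lemma~\ref{lem.a}(a). We have also obtained the three formulas in the theorem. The first of them, $L=e^aZ^\rho$, shows that $\rho$ determines $L$.

\smallskip
(II) $\Rightarrow$ (I): Here $0<\rho<\infty$, and by Lemma~\ref{lem.a} the process $S:=e^a$ satisfies the hypotheses of Proposition~\ref{prop.key}. Hence $L:=SZ^\rho$ belongs to $\Mcal_0$, with $L^*=S$. Since $L^*_\rho=L^*_\infty$, Lemma~\ref{lem.max} gives $\rho_L\leq\rho$. It also gives $Z^{\rho_L}=L/L^*=Z^\rho$, so that $\rho_L$ and $\rho$ have the same law. By \eqref{eq.order}, $\rho=\rho_L$.
\qed

\appendix
\section{Basic notions}\label{app}
These are the results from the general theory of processes that were used without proof.

\subsection{Martingales and stopping times}
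A non-negative \cadlag\ supermartingale $N$ converges at infinity, and satisfies the maximal inequality $\Pa[\sup_{s\geq t}N_s\geq1]\leq\expec[N_t]$. A non-negative local martingale with integrable initial value is a supermartingale, and a bounded local martingale is a uniformly integrable martingale. A bounded, adapted, \cadlag\ process is a martingale if and only if its expectation is the same at all bounded stopping times. See \cite[Chapters~II and~IV]{RY}. The d\'ebut of a progressive set, and so of a predictable set, is a stopping time \cite[IV.50]{DM}.

\subsection{The optional projection}
For every bounded measurable process $X$ there is a unique optional process $Y$ such that $Y_\tau=\expec[X_\tau\indic_{\{\tau<\infty\}}|\Fcal_\tau]$ on $\{\tau<\infty\}$ for all stopping times $\tau$. If $X$ is \cadlag, then so is $Y$. See \cite[VI.43 and VI.47]{DM}. The choice $X=\indic_{\lbr0,\rho\lbr}$ yields $Z^\rho$.

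\subsection{The dual predictable projection}\label{app.dp}
The existence of a process $a$ satisfying \eqref{eq.a} is \cite[VI.73]{DM}, applied to $\indic_{\lbr\rho,\infty\lbr}$. Taking $X=1$ shows that $\expec[a_\infty]=1$, so $a$ is finite. Uniqueness is used in the following form: two integrable, predictable, right-continuous, non-decreasing processes that vanish at zero, and whose expectations agree at every bounded stopping time, are indistinguishable \cite[I.3.16 and I.3.17]{JS}. Finally, the jumps of a \cadlag\ predictable process are exhausted by a sequence of predictable stopping times \cite[I.2.24]{JS}.

\end{document}
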